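\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\e}{\varepsilon}
\newcommand{\Fix}{\mathrm{Fix}\,R}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[]{Classical atoms with three or more electrons have positive topological entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N\ge3$ electrons moving under Coulomb's law around a fixed nucleus of charge $Z>N-1$. We prove that every negative energy level contains a compact invariant set, free of collisions, on which the flow has positive topological entropy. This covers all neutral atoms from lithium onwards. The proof rests on an entropy criterion for reversible flows that does not assume hyperbolicity.
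\end{abstract}

\maketitle

\section{Introduction}

The classical atom is one of the standard physical examples of chaos. Its study began with the attempts of Bohr and Langmuir to quantise helium, and was revived when atomic spectra were successfully computed from unstable periodic orbits \cite{TRR}. The evidence for chaos is largely numerical and mostly concerns two electrons \cite{RTW}. The best understood case is that of collinear motion, in which the electrons collide with the nucleus \cite{San}. Rigorous work has concentrated on periodic solutions, see \cite{CFS} for helium and \cite{BCT,GI} for many electrons. To our knowledge, the existence of bounded chaotic motions has not been proved for any atom with more than two electrons.

More is known for three gravitating bodies. Moeckel \cite{Moe} obtained symbolic dynamics near triple collision for an open set of masses. Guardia, Mart\'in, Paradela and Seara \cite{GMPS} constructed hyperbolic sets for all masses that are not all equal. Their construction has to produce hyperbolicity in every direction of a four-dimensional return map.

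With many electrons, the main obstacle is the number of neutral directions. It is not hard to make one degree of freedom behave irregularly for a long time. However, the irregular motion acts as a small noise on all the others, and no conservation law stops the effect from accumulating until an electron escapes. In this paper we show that exponentially many orbits avoid this fate for all time.\\

Let $q_k,p_k\in\mathbb R^2\cong\mathbb C$ be the positions and momenta of the electrons. In atomic units the Hamiltonian is
\begin{equation}\label{e:H}
H_{N,Z}=\sum_{k=1}^N\Big(\frac{|p_k|^2}{2}-\frac{Z}{|q_k|}\Big)+\sum_{j<k}\frac1{|q_j-q_k|}.
\end{equation}
It is invariant under rotations, so the angular momentum $J$ is conserved. The flow is reversible with respect to the reflection $(q,p)\mapsto(\bar q,-\bar p)$. Planar motions are also solutions of the spatial problem, so the following result applies there too.

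\begin{theorem}\label{t:main}
Let $N\ge3$ and let $Z>N-1$ be real. For every $E<0$, the level $\{H_{N,Z}=E\}$ contains a compact, collision-free set, invariant under the flow and under rotations, on which the flow has positive topological entropy. The entropy remains positive when the rotations are factored out.
\end{theorem}

The condition on $Z$ says that the last electron is attracted by the rest of the atom. It holds for all neutral atoms and positive ions, and no parameter is assumed to be small or generic.

The proof uses orbit segments that start and end on the fixed set of the reflection, which we call chords. Chords are halves of symmetric periodic orbits \cite{Dev}. We show that a reversible flow has positive entropy as soon as the number of its chords exceeds a fixed power of their condition number (Theorem~\ref{t:crit}). The drift along one chord is cancelled by following it with the mirror image of another. Compensation of this kind was used by Homburg, Lamb and Turaev \cite{HLT} for symmetric homoclinic tangles with one central direction, and is related to \cite{TZ}. We carry it out in all directions at once, by a pigeonhole argument repeated on an infinite sequence of time scales.

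For three electrons we find the chords in a hierarchical regime. The innermost electron makes the ellipse of the second one precess slowly. The third electron moves on a very elongated orbit and kicks this ellipse at each pericentre passage. The result is a kicked rotor near the anti-integrable limit of \cite{AA}. Further electrons are then placed close to the nucleus one at a time, as in the inductive constructions of periodic orbits in celestial mechanics \cite{Mey}.

We do not claim that the invariant set is hyperbolic, that it factors onto a full shift, or that it has positive volume. The construction needs three electrons, and Theorem~\ref{t:main} says nothing about helium.

\section{Positive topological entropy}\label{s:pte}

This section proves Theorem~\ref{t:main}, apart from Proposition~\ref{p:three} on three electrons, which occupies Sections~\ref{s:nf} and~\ref{s:three}.

\subsection{Regular chords}

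Let $\mathcal M$ be $\mathbb R^n\times\mathbb R^n$ with coordinates $(x,y)$, where some components of $y$ may be angles modulo $2\pi$. Put $R(x,y)=(x,-y)$. We use the maximum norm for vectors and write $\|\cdot\|$ for the supremum norm of functions of time. Let $X$ be a smooth vector field on an $R$-invariant open set $\mathcal U\subset\mathcal M$, with $X\circ R=-RX$.

A \emph{chord} of duration $T\ge1$ is a solution $\gamma:[0,T]\to\mathcal U$ with both ends in $\Fix$. Its mirror image $\bar\gamma(t)=R\gamma(T-t)$ is again a chord, and together they form a periodic orbit. For $\xi=(\xi_x,\xi_y):[0,T]\to\mathbb R^{2n}$ set
\[
B_1\xi=(\xi_y(0),\xi_y(T)),\quad B_2\xi=(\xi_x(0),\xi_y(T)),\quad B_3\xi=(\xi_y(0),\xi_x(T)).
\]

\begin{definition}
Let $K\ge2$. A bounded matrix function $A$ on $[0,T]$ is \emph{$K$-regular} if, for every Lipschitz function $\xi$,
\begin{equation}\label{e:reg}
\|\xi\|\le K\big(\|\dot\xi-A\xi\|+|B_i\xi|\big),\qquad i=1,2,3.
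\end{equation}
A chord $\gamma$ is \emph{$K$-regular} if $DX(\gamma)$ is $K$-regular, $|\gamma(0)|,|\gamma(T)|\le K$, and the closed $1/K$-neighbourhood of $\gamma$ lies in $\mathcal U$ and $|DX|,|D^2X|\le K$ there.
\end{definition}

The boundary value problems in \eqref{e:reg} are square, so they are uniquely solvable.

\begin{lemma}\label{l:newton}
Let $\tilde\gamma:[0,T]\to\mathcal U$ be a Lipschitz path with ends in $\Fix$, whose closed $1/K$-neighbourhood lies in $\mathcal U$, with $|D^2X|\le K$ there. Suppose that $A$ is $K$-regular and
\[
\|\dot{\tilde\gamma}-X(\tilde\gamma)\|\le\delta,\qquad\|DX(\tilde\gamma)-A\|\le\delta,\qquad\delta\le(2K)^{-3}.
\]
Then exactly one chord $\gamma$ of duration $T$ satisfies $\|\gamma-\tilde\gamma\|\le(2K)^{-2}$. Moreover, $\|\gamma-\tilde\gamma\|\le2K\delta$ and $DX(\gamma)$ is $2K$-regular.
\end{lemma}

\begin{proof}
Let $\mathcal Gg$ be the solution of $\dot\xi-A\xi=g$, $B_1\xi=0$. A nearby path $\tilde\gamma+\xi$ is a chord exactly when $\xi=\mathcal G(X(\tilde\gamma+\xi)-A\xi-\dot{\tilde\gamma})$. On the ball of radius $(2K)^{-2}$ the right-hand side has Lipschitz constant at most $K\delta+\frac14\le\frac12$. At $\xi=0$ it has norm at most $K\delta\le\frac12(2K)^{-2}$. So there is a unique fixed point, of norm at most $2K\delta$. Finally, $\|DX(\gamma)-A\|\le\delta+2K^2\delta\le1/(2K)$, which at most doubles the constant in \eqref{e:reg}.
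\end{proof}

In particular, distinct $K$-regular chords of the same duration are more than $(2K)^{-2}$ apart.

\subsection{Concatenation of chords}

In this subsection and the next, $c,c_1,c_2,\dots$ are constants that depend only on $n$. Since $K\ge2$, constant factors can be absorbed into powers of $K$. The first lemma selects a number of links for which a chain of chords is non-resonant.

\begin{lemma}\label{l:prime}
Let $a,b,a',b'$ be $n\times n$ matrices such that they, $a^{-1}$ and $a'^{-1}$ have norm at most $K$. Put
\[
D(\zeta)=\begin{pmatrix}a&\zeta b\\ \zeta b'&a'\end{pmatrix}.
\]
There is a prime $\ell$ with $K<\ell\le2^{2n+1}K$ such that $|D(\cos\vartheta)^{-1}|\le K^{c}$ for all $\vartheta\in\frac{\pi}{2\ell}\mathbb Z\setminus\pi\mathbb Z$.
\end{lemma}

\begin{proof}
The polynomial $\det D(\zeta)$ has at most $2n$ roots $\zeta_i$, and $|\det D(0)|\ge K^{-2n}$. Hence, for $|\zeta|\le1$,
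\begin{equation}\label{e:det}
|\det D(\zeta)|=|\det D(0)|\prod_i|1-\zeta/\zeta_i|\ge K^{-2n}\prod_i\tfrac12\min(1,|\zeta-\zeta_i|).
\end{equation}
Let $K'=2^{2n+1}K$. By Bertrand's postulate, $(K,K']$ contains at least $2n+1$ primes, all odd. The \emph{nodes} of such a prime $\ell$ are the numbers $\cos(\pi k/2\ell)$ with $0<k<2\ell$ and $k\ne\ell$. For nodes of different primes the angles differ by at least $\pi/(2K'^2)$, and the sine is at least $1/K'$ between them. So these nodes are more than $K'^{-3}$ apart.

Each $\zeta_i$ is therefore within $\frac12K'^{-3}$ of the nodes of at most one prime. For a remaining prime, \eqref{e:det} and Cramer's rule give the estimate at all nodes. The value $k=\ell$ corresponds to $\zeta=0$, where the estimate holds by assumption.
\end{proof}

\begin{lemma}\label{l:chain}
Let $\mathcal W$ be a finite set of $K$-regular chords of duration $T$. There are a subset $\mathcal V$ with $|\mathcal V|\ge K^{-c}|\mathcal W|$ and an odd integer $\ell>K$ with the following property. For all $\gamma_1,\dots,\gamma_\ell\in\mathcal V$, the concatenation $\gamma_1\bar\gamma_2\gamma_3\cdots\bar\gamma_{\ell-1}\gamma_\ell$ is within $K^{-5}$ of a $K^c$-regular chord of duration $\ell T$.
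\end{lemma}

\begin{proof}
For solutions of the variational equation along $\gamma\in\mathcal W$, write
\[
\xi_x(0)=a\,\xi_y(0)+b\,\xi_y(T),\qquad\xi_x(T)=b'\xi_y(0)+a'\xi_y(T).
\]
By \eqref{e:reg} with $i=1$, the four matrices have norm at most $K$. The cases $i=2,3$ give $|a^{-1}|,|a'^{-1}|\le K$.

Let $\eta=K^{-c_1}$, with $c_1$ to be chosen. The data $(\gamma(0),\gamma(T),a,b,a',b')$ range over a ball of radius $K$. So there is a subset $\mathcal V$ with $|\mathcal V|\ge K^{-c}|\mathcal W|$ on which they vary by at most $\eta$. From now on $a,b,a',b'$ belong to one fixed member of $\mathcal V$, and $\ell$ is given by Lemma~\ref{l:prime}.

Let $A$ be $DX$ evaluated along the concatenation. We claim that $A$ is $K^{c_2}$-regular, with $c_2$ independent of $c_1$. Take a function $\xi$ on $[0,\ell T]$ and one of the boundary operators $B_i$. Put $(x_j,y_j)=\xi(jT)$ and
\[
\kappa=K\big(\|\dot\xi-A\xi\|+|B_i\xi|\big)+\eta\max_j|y_j|.
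\]
On each piece, $\xi$ is within $K\|\dot\xi-A\xi\|$ of the solution of the variational equation with the same boundary values of $y$. Thus, up to errors $O(\kappa)$,
\begin{align*}
x_j&=ay_j+by_{j+1},&x_{j+1}&=b'y_j+a'y_{j+1}&&(j\text{ even}),\\
x_j&=-a'y_j-b'y_{j+1},&x_{j+1}&=-by_j-ay_{j+1}&&(j\text{ odd}),
\end{align*}
where the second line comes from the mirrored pieces. Comparing the two expressions for $x_j$ gives $(\mathcal Ly)_j=O(\kappa)$ for $0<j<\ell$, where
\[
(\mathcal Ly)_j=\begin{cases}2ay_j+b(y_{j-1}+y_{j+1}),&j\text{ even},\\ 2a'y_j+b'(y_{j-1}+y_{j+1}),&j\text{ odd}.\end{cases}
\]

At an end where $B_i$ prescribes $y$, replace that value by zero and extend the sequence oddly. At an end where $B_i$ prescribes $x$, extend it evenly; there $\mathcal Ly=2x+O(\kappa)=O(\kappa)$. We obtain a $4\ell$-periodic sequence with $\mathcal Ly=O(\kappa)$ everywhere. It is odd about at least one integer, so its $2$-periodic component vanishes. Hence it is a sum of waves $e^{i\vartheta j}v_{j\bmod2}$ with $\vartheta\in\frac\pi{2\ell}\mathbb Z\setminus\pi\mathbb Z$.

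On such a wave, $\mathcal L$ acts on $(v_0,v_1)$ as $2D(\cos\vartheta)$. Lemma~\ref{l:prime} and Parseval's identity give $\max|y_j|\le K^{c_3}\kappa$, with $c_3$ independent of $c_1$. For large $c_1$ the last term of $\kappa$ can be absorbed in the left-hand side. Applying \eqref{e:reg} on each piece now proves the claim. We may assume $c_2\ge2$.

Add to each piece an affine function of time, of size at most $\eta$, so that its ends become those of the fixed member of $\mathcal V$. This gives a continuous path with ends in $\Fix$. It satisfies the hypotheses of Lemma~\ref{l:newton} with $K^{c_2}$ in place of $K$ and $\delta=2K\eta$, if $c_1$ is large enough. The lemma provides the required chord.
\end{proof}

\subsection{An entropy criterion}

\begin{theorem}\label{t:crit}
There is a constant $C=C(n)$ with the following property. If, for some $K\ge C$, the vector field $X$ has more than $K^C$ distinct $K$-regular chords of a common duration, then its flow has positive topological entropy on a compact invariant subset of $\mathcal U$.
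\end{theorem}

\begin{proof}
Take $c\ge2$ as in Lemma~\ref{l:chain}, and put $C=2c+4$ and $K_j=K^{c^j}$. Let $\mathcal W_0$ be a finite set of more than $K^C$ such chords, of duration $T_0$. Repeated use of the lemma gives sets $\mathcal W_j$ of $K_j$-regular chords of duration $T_j$, with $T_{j+1}=\ell_jT_j$ and $\ell_j>K$.

Members of $\mathcal W_0$ are more than $(2K)^{-2}$ apart, and step $j$ reduces the separation by at most $2K_j^{-5}$. Since $\sum_j2K_j^{-5}\le4K^{-5}\le1/(8K^2)$, different concatenations always give chords that are at least $1/(8K^2)$ apart. Therefore
\[
\log|\mathcal W_{j+1}|\ge\ell_j\big(\log|\mathcal W_j|-c\log K_j\big).
\]
Dividing by $T_{j+1}$ and using $T_j\ge K^jT_0$, we find for all $j$ that
\[
\frac{\log|\mathcal W_j|}{T_j}\ge\frac1{T_0}\Big(\log|\mathcal W_0|-c\log K\sum_{i\ge0}(c/K)^i\Big)\ge\frac{4\log K}{T_0}.
\]

All these chords extend to periodic orbits. These lie in the closed $1/K$-neighbourhood of the members of $\mathcal W_0$ and their mirror images, a compact subset of $\mathcal U$. The maximal invariant subset of this neighbourhood thus contains $(T_j,1/(8K^2))$-separated sets of cardinality $|\mathcal W_j|$. Its entropy is at least $4\log K/T_0$.
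\end{proof}

\subsection{Adding an electron}

We return to \eqref{e:H} and put $n=2N-1$. Consider smooth coordinates $(x,y,\theta,J)\in\mathcal U\times\mathbb T\times(J_-,J_+)$ on a collision-free open set where $H_{N,Z}<0$. We call them \emph{adapted} if $J$ is the angular momentum, rotations act by translating $\theta$, and the reflection acts as $(x,y,\theta,J)\mapsto(x,-y,-\theta,J)$. For fixed $J$ the equations of motion then read
\[
(\dot x,\dot y)=X(x,y),\qquad\dot\theta=\Theta(x,y),
\]
with $X$ reversible and $\Theta\circ R=\Theta$. The \emph{rotation} of a chord $\gamma$ of $X$ is $\chi=\int_0^T\Theta(\gamma)\,dt$.

\begin{definition}
The atom $(N,Z)$ \emph{has many chords} if for every $C$ there are $K\ge C$, adapted coordinates and a value of $J$ for which $X$ has more than $K^C$ distinct $K$-regular chords of a common duration $T\le K$. Each of these chords must satisfy $|\sin2\chi|\ge1/K$, and the $C^2$ norm of $\Theta$ on its $1/K$-neighbourhood must be at most $K$.
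\end{definition}

\begin{proposition}\label{p:three}
For $Z>2$, the atom $(3,Z)$ has many chords.
\end{proposition}

\begin{lemma}\label{l:add}
If $(N,Z)$ has many chords, then so does $(N+1,Z+1)$.
\end{lemma}

\begin{proof}
Fix $K$, the coordinates, $J$ and a finite family of chords for $(N,Z)$. Give the new electron position $\rho Q$ and momentum $\rho^{-1/2}\Pi$, with $\rho$ small. Then
\[
H_{N+1,Z+1}=H_{N,Z}+\rho^{-1}(h_0+\rho^2W),\qquad h_0=\frac{|\Pi|^2}2-\frac{Z+1}{|Q|},
\]
where $W=\rho^{-1}\sum_k(|q_k-\rho Q|^{-1}-|q_k|^{-1})$ is smooth up to $\rho=0$. The pair $(Q,\Pi)$ obeys Hamilton's equations for $\rho^{-3/2}(h_0+\rho^2W)$, and the other electrons feel an extra force $O(\rho)$.

Near the anticlockwise circular orbit of $h_0$ with frequency $1$, take as coordinates $h_0$, the mean longitude $\lambda$ and the eccentricity vector $z\in\mathbb C$. We measure $\lambda$ and $z$ from the direction $\theta$. Let $\nu(E)$ be the Kepler frequency at energy $E$, and replace $h_0$ by
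\[
\mu=\rho^{-3/2}\big(\nu(h_0+\rho^2W)-1\big).
\]
Also replace the old angular momentum by the total one, which differs from it by $O(\rho^{1/2})$. These coordinates are adapted, with $\mu,\Re z$ added to $x$ and $\lambda,\Im z$ added to $y$. Since $\frac d{dt}(h_0+\rho^2W)=\rho^2\partial_qW\cdot\dot q$, the equations of motion are
\begin{equation}\label{e:limit}
(\dot x,\dot y)=X,\quad\dot\theta=\Theta,\quad\dot\mu=0,\quad\dot\lambda=\rho^{-3/2}+\mu-\Theta,\quad\dot z=-i\Theta z,
\end{equation}
up to errors that are $O(\rho^{1/2})$ in $C^2$ on compact sets.

Each of our chords lifts to a chord of \eqref{e:limit}: take $z=0$, $\lambda(0)=0$ and $|\mu|\le\pi/T$ with $(\rho^{-3/2}+\mu)T-\chi\in\pi\mathbb Z$. The derivatives of \eqref{e:limit} do not involve $\rho$, and the variational equation is triangular. In $(\mu,\lambda)$ it is a shear, for which the three boundary value problems are solved by integration. In $z$ it is a rotation by the total angle $-\chi$. There the problem $B_1$ has determinant $\pm\sin\chi$, and $B_2,B_3$ have determinant $\pm\cos\chi$.

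The lifted chords are therefore $K^c$-regular, with an absolute constant $c$. For small $\rho$, Lemma~\ref{l:newton} turns them into distinct chords of the true system, with arbitrarily small changes in $\chi$ and $\Theta$. So the number of chords is kept while $K$ is replaced by a fixed power of $K$. As $C$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Conclusion}

Let $N\ge3$ and $Z>N-1$. Proposition~\ref{p:three} applies to $(3,Z-N+3)$, so $(N,Z)$ has many chords by Lemma~\ref{l:add}. Theorem~\ref{t:crit} gives a compact invariant set of positive entropy for the reduced flow. By the variational principle \cite{Wal} this set carries an ergodic measure of positive entropy. The energy is a negative constant on the support of this measure.

The preimage of the support in phase space is compact, collision-free and invariant under the flow and under rotations. The reduced flow is a factor of the flow on it, so the latter has positive entropy too. The scaling $(q,p,t)\mapsto(\lambda q,\lambda^{-1/2}p,\lambda^{3/2}t)$ carries this set to any negative energy level. This proves Theorem~\ref{t:main}.

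\section{Normal forms}\label{s:nf}

From now on $N=3$ and $Z_k=Z-k+1>0$. We write
\[
H=\sum_{k=1}^3\Big(\frac{|p_k|^2}2-\frac{Z_k}{|q_k|}\Big)+\sum_{j<k}\Big(\frac1{|q_k-q_j|}-\frac1{|q_k|}\Big)
\]
and place the electrons at distances of order $\e^2$, $1$ and at least $\e^{-2}$ from the nucleus.

Let $(\e L_1,\e G_1,l_1,g_1)$ and $(L_2,G_2,l_2,g_2)$ be Delaunay variables for the first two Kepler problems. The actions
\[
I=(I_1,I_2,I_3,I_4)=(L_1,L_2,G_1,G_2)
\]
stay near a fixed point $I^*$ with $0<G_k^*<L_k^*$. The third electron has position $\e^{-2}u^{-1}e^{i\theta}$, radial momentum $\e w$ and angular momentum $\e^{-1}G_3$, with $(u,w,G_3)$ in a fixed bounded set. The basic Poisson brackets are
\begin{gather*}
\{l_1,L_1\}=\{g_1,G_1\}=\e^{-1},\qquad\{l_2,L_2\}=\{g_2,G_2\}=1,\\
\{\theta,G_3\}=\e,\qquad\{u,w\}=-\e u^2.
\end{gather*}
The reflection changes the signs of $l_k,g_k,\theta,w$. In this section $O(\e^k)$ stands for $\e^k$ times a function of these variables and $\e$ that is smooth up to $u=0$ and $\e=0$. With $Q_1=\e^{-2}q_1$,
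\begin{gather*}
H=-\frac{Z_1^2}{2\e^2L_1^2}-\frac{Z_2^2}{2L_2^2}+\e^2H_3+\e^2V+\e^4u^2W,\\
H_3=\tfrac12(w^2+G_3^2u^2)-Z_3u,\\
V=\frac{\Re(\bar Q_1q_2)}{|q_2|^3}+O(\e^2),\qquad W=\Re(q_2e^{-i\theta})+O(\e^2),
\end{gather*}
where $V$ does not depend on the third electron.

\begin{proposition}\label{p:nf}
For every $M$ there is a symplectic change of variables, $O(\e)$-close to the identity, that preserves $J$ and commutes with the rotations and the reflection, after which $H=\bar H+O(\e^M)$. The function $\bar H$ has the same symmetries, does not depend on $l_1,l_2,g_1$, and has the form
\begin{gather*}
\bar H=h(I)+\e^2H_3+\e^4u^2\big(-d\cos\sigma+O(\e)\big),\qquad\sigma=g_2-\theta,\\
h(I)=-\frac{Z_1^2}{2\e^2L_1^2}-\frac{Z_2^2}{2L_2^2}-\e^3\,\frac{9Z_2^2}{8Z_1^2}\,\frac{L_1^2G_1}{L_2^3G_2^2}+O(\e^4).
\end{gather*}
Here $d=\frac{3L_2}{2Z_2}\sqrt{L_2^2-G_2^2}>0$.
\end{proposition}

\begin{proof}
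Let $\mathcal A_s$ consist of the rotation-invariant functions $\e^s(U_0+\e u^2U_1)$, with $U_0,U_1$ smooth and $U_0$ independent of the third electron. Then
\[
\{\mathcal A_s,\mathcal A_{s'}\}\subset\mathcal A_{s+s'-1},\qquad\{\e^2H_3,\mathcal A_s\}\subset\mathcal A_{s+3}.
\]
We apply finitely many time-one maps of generators in $\mathcal A_s$ with $s\ge2$. We expand in Lie series and set aside all remainders $O(\e^M)$. Each generator is a primitive, in one angle, of a function that is even under the reflection, and we choose it odd. Thus all symmetries are preserved. The three angles are eliminated in turn.

\emph{The angle $l_1$.} Its frequency is $\e^{-3}Z_1^2L_1^{-3}$. A term of $\mathcal A_s$, $s\ge2$, with zero mean in $l_1$ is removed by a generator in $\mathcal A_{s+3}$, and the new terms lie in $\mathcal A_{s+3}$. After finitely many steps the perturbation is independent of $l_1$ and equals its mean modulo $\mathcal A_5$.

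The mean position on a Kepler ellipse with semi-major axis $a$ and eccentricity $e$ is $-\frac32ae\,e^{ig}$. Write $q_2=r_2e^{i\theta_2}$, $A_1+iA_2=\sqrt{L_1^2-G_1^2}\,e^{ig_1}$ and $k=3L_1/(2Z_1)$. Modulo $\mathcal A_4$, the perturbation is now
\[
\e^2V_1+\e^4u^2\Re(q_2e^{-i\theta}),\qquad V_1=-\frac k{r_2^2}(A_1\cos\theta_2+A_2\sin\theta_2).
\]

\emph{The angle $l_2$.} Its frequency is $n_2=Z_2^2L_2^{-3}$, and $n_2\,\partial\theta_2/\partial l_2=G_2/r_2^2$. Hence $V_1=n_2\,\partial S/\partial l_2$, where
\[
S=-\frac k{G_2}(A_1\sin\theta_2-A_2\cos\theta_2).
\]
The generator $\e^2S$ replaces $\e^2V_1$ by $\frac12\e^4\{V_1,S\}$ modulo $\mathcal A_4$. Since $\{A_1,A_2\}=\e^{-1}G_1$,
\[
\tfrac12\e^4\{V_1,S\}=-\e^3\frac{k^2G_1}{2G_2r_2^2}\quad\text{modulo }\mathcal A_4.
\]
After this, a term of $\mathcal A_s$, $s\ge3$, with zero mean in $l_2$ is removed by a generator in $\mathcal A_s$ that is independent of $l_1$. The new terms lie in $\mathcal A_{s+1}$. The mean of $r_2^{-2}$ is $n_2/G_2$, and the mean of $q_2$ is $-de^{ig_2}$. So we arrive at the stated Hamiltonian modulo terms of $\mathcal A_4$ that are independent of $l_1,l_2$.

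\emph{The angle $g_1$.} The $\e^3$-term of $h$ gives $g_1$ a non-zero frequency of order $\e^2$. A term of $\mathcal A_s$, $s\ge4$, with zero mean in $g_1$ is therefore removed by a generator in $\mathcal A_{s-2}$ that is independent of $l_1,l_2$. The new terms come from its brackets with the following:
\begin{itemize}
\item the $\e^3$-term of $h$, through the pair $(g_2,G_2)$;
\item $\e^2H_3$;
\item $\e^4u^2d\cos\sigma$, which does not involve the first electron;
\item elements of $\mathcal A_4$.
\end{itemize}
All of them lie in $\mathcal A_{s+1}$, so the procedure ends after finitely many steps. By rotation invariance, the part of the result that does not involve the third electron depends on $I$ only.
\end{proof}

The $\e^3$-term is the second order effect of the dipole interaction, which is familiar in atomic physics \cite{NO}. The frequencies of $l_1,l_2,g_1,g_2$ under $h$ are, up to non-zero constants and factors $1+O(\e)$,
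\begin{equation}\label{e:freq}
\omega_1\sim\frac{\e^{-3}}{L_1^3},\qquad\omega_2\sim\frac1{L_2^3},\qquad\omega_3\sim\frac{\e^2L_1^2}{L_2^3G_2^2},\qquad\omega_4\sim\frac{\e^3L_1^2G_1}{L_2^3G_2^3},
\end{equation}
and $\omega_4>0$.

\section{Chords for three electrons}\label{s:three}

This section proves Proposition~\ref{p:three}. For a constant $\Gamma>0$, to be chosen below, fix $J=\e G_1^*+G_2^*+\e^{-1}\Gamma$. In the variables of Proposition~\ref{p:nf}, restricted to $u>0$, we obtain adapted coordinates
\[
x=(I,u),\qquad y=(\varphi_1,\varphi_2,\varphi_3,\varphi_4,w)=(l_1,\,l_2,\,g_1-\theta,\,\sigma,\,w).
\]
Let $X$ and $\bar X$ be the reduced vector fields of $H$ and $\bar H$. Their $C^2$ norms are $O(\e^{-3})$, and their difference is $O(\e^{M-1})$ in $C^2$. We work with $\bar X$ until the last step.

\subsection{One revolution}

Define scaled variables $\iota=(\iota_0,\dots,\iota_4)$ by
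\begin{gather*}
\bar H-h(L_1,L_2,G_1,G_2^*)=-\e^{11/4}(1+\e\iota_0),\\
I_k=I_k^*(1+\e\iota_k),\qquad k=1,\dots,4.
\end{gather*}
The first four are conserved. For bounded $\iota$ we have $G_3=\Gamma+O(\e^2)$. Let
\[
P=2\pi Z_3(2\e^{11/4})^{-3/2}
\]
be the Kepler period of the third electron at energy $-\e^{11/4}$. It is convenient to treat time as a further phase, $\varphi_0=t$, with $\omega_0=1$. Writing $\omega_k^*=\omega_k(I^*)$, we have
\begin{equation}\label{e:large}
\e P\omega_4^*\asymp\e^{-1/8},\qquad\e P|\omega_k^*|\ge\e P\omega_4^*\quad(k=0,\dots,4).
\end{equation}

An \emph{arc} is a solution that runs from one apocentre of the third electron to the next. Both ends and the pericentre lie in $\{w=0\}$. We parametrise arcs by the ten values $(\iota,\varphi)$ at the pericentre, where $\varphi=(\varphi_0,\dots,\varphi_4)$, and write $\psi$ for the pericentre value of $\sigma=\varphi_4$. Superscripts $-$ and $+$ denote values at the two ends, with the phases lifted continuously along the arc.

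Put $s=\Gamma^3Z_3^{-2}\lim_{\e\to0}\e^{-3}\omega_4^*$ and
\begin{gather*}
\tau(f)=\int_0^f\frac{df'}{(1+\cos f')^2},\qquad\alpha(f)=s\tau(f)-f,\\
F_1=\int_0^\pi\cos\alpha\,df,\qquad F_2=\int_0^\pi\sin\alpha\,df,\\
F_3=\int_{-\pi}^\pi\big((2+\cos f)\sin f\sin\alpha+2(1+\cos f)\cos f\cos\alpha\big)\,df.
\end{gather*}

\begin{lemma}\label{l:F}
For small $s>0$, both $F_1$ and $F_3$ are non-zero.
\end{lemma}

\begin{proof}
Both integrals vanish at $s=0$. Put $f=\pi-v$, so that $\tau\sim\frac43v^{-3}$ as $v\to0$. Subtracting the integrands at $s=0$ gives
\begin{gather*}
F_1=\int_0^\pi\big(\cos v-\cos(s\tau+v)\big)\,dv,\\
F_3=-2\int_0^\pi v\sin(s\tau)\,dv+O\Big(\int_0^\pi v^2\min(1,sv^{-3})\,dv\Big).
\end{gather*}
The error term is $O(s|\log s|)$. Substituting $v=s^{1/3}r$ and using dominated convergence, we get
\[
s^{-1/3}F_1\to\int_0^\infty\Big(1-\cos\frac4{3r^3}\Big)dr,\qquad s^{-2/3}F_3\to-2\int_0^\infty r\sin\frac4{3r^3}\,dr.
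\]
The first limit is positive. The second is a negative multiple of $\int_0^\infty t^{-5/3}\sin t\,dt>0$.
\end{proof}

We now fix $\Gamma$ so that $F_1F_3\ne0$. Let $d^*=d(I^*)$, $\beta=d^*/(\Gamma G_2^*)$ and
\[
\Omega=\begin{pmatrix}-\frac32&0&0&0&0\\[2pt]-\frac32&-3&0&0&0\\[2pt]-\frac32&0&-3&0&0\\[2pt]-\frac32&2&-3&0&-2\\[2pt]-\frac32&2&-3&1&-3\end{pmatrix},
\]
with rows and columns numbered from $0$ to $4$. The last four columns list the exponents in \eqref{e:freq}.

\begin{lemma}\label{l:arc}
As $\e\to0$,
\begin{align}
\iota_4^\pm&=\iota_4-\beta(\pm F_1\sin\psi+F_2\cos\psi)+o(1),\label{e:kick}\\
\varphi_k^\pm&=\varphi_k\pm\tfrac12P\omega_k^*\big(1+\e(\Omega\iota^\pm)_k+o(\e)\big),\qquad k=0,\dots,4.\label{e:drift}
\end{align}
The error terms depend only on $(\iota,\psi)$, and the estimates hold in $C^1$ on bounded sets of these parameters. If $\psi=o(1)$, then also
\begin{equation}\label{e:prec}
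\theta^+-\theta^-=2\pi+\e^2\big(d^*\Gamma^{-2}F_3+o(1)\big).
\end{equation}
\end{lemma}

\begin{proof}
We have $\dot\theta=\e^3u^2(G_3+O(\e^3))$. Take as independent variable the increment $f$ of $\theta$ from the pericentre, with $|f|\le\pi+\e$. Hamilton's equations become
\begin{equation}\label{e:f}
\begin{aligned}
u'&=-w/G_3+O(\e^3),\\
w'&=G_3u-Z_3/G_3-2\e^2(d/G_3)\,u\cos\sigma+O(\e^3),\\
\iota_4'&=-\beta\sin\sigma+O(\e),\\
t'&=\e^{-3}u^{-2}(G_3+O(\e^3))^{-1},\\
\sigma'&=\omega_4(I)\,t'-1+O(\e),\\
\varphi_k'&=\omega_k(I)\,t'+O(1),\qquad k=1,2,3.
\end{aligned}
\end{equation}
The $O$-terms are smooth functions of $(u,w,\sigma,\iota)$, with derivatives of the same order.

\emph{Comparison with a Kepler orbit.} Let
\[
u_0=Z_3\Gamma^{-2}(1+e\cos f),\qquad1-e^2=2\Gamma^2Z_3^{-2}\e^{3/4}(1+\e\iota_0),
\]
and $w_0=-\Gamma u_0'$. At the pericentre $H_3=-\e^{3/4}(1+\e\iota_0)+O(\e^2)$, so $u(0)=u_0(0)+O(\e^2)$, in $C^1$ with respect to the parameters. The third equation keeps $\iota_4$ bounded. The first two then give $(u,w)=(u_0,w_0)+O(\e^2)$. In particular $u\asymp\e^{3/4}+(\pi-|f|)^2$, and so
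\begin{equation}\label{e:int}
\Big|\int_0^fu^{-2}\Big|\le Cu(f)^{-3/2},\qquad\int u^{-3/2}\,df\le C\e^{-3/4}.
\end{equation}

\emph{Derivatives.} Let $\partial$ be the derivative with respect to one of the parameters $(\iota,\psi)$, and put $\Delta=1+\int|\partial\sigma|\,df$. Gronwall's inequality applied to the first three equations gives
\[
|\partial\iota_4|\le C\Delta,\qquad|\partial(u-u_0)|+|\partial(w-w_0)|\le C\e^2\Delta.
\]
Also $|\partial u_0|\le C\e u_0$, so $|\partial u|\le C\e\Delta u$. The equation for $\sigma$ therefore yields
\[
|\partial\sigma'|\le C\e\Delta u^{-2}+C(\e+\e^3u^{-2})|\partial\sigma|.
\]
By \eqref{e:int} and Gronwall's inequality, $|\partial\sigma-\partial\psi|\le C\e\Delta u^{-3/2}$. Integrating gives $\Delta\le C(1+\e^{1/4}\Delta)$. Hence $\Delta$ is bounded, and $\partial\sigma-\partial\psi\to0$ in $L^1(df)$. It follows that, in $C^1$ with respect to the parameters,
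\begin{equation}\label{e:t}
f^\pm=\pm\pi+O(\e^2),\qquad t'=\e^{-3}\Gamma^{-1}u_0^{-2}\big(1+O(\e^{5/4})\big).
\end{equation}

\emph{The kick.} For fixed $|f|<\pi$ we have $\sigma(f)\to\psi+\alpha(f)$. Integrate the third equation in \eqref{e:f} and its derivative $\partial$. Dominated convergence, the $L^1$ estimate for $\partial\sigma$ and the oddness of $\alpha$ give \eqref{e:kick}.

\emph{The phases.} The integral of $\e^{-3}\Gamma^{-1}u_0^{-2}$ over $[0,\pi]$ is $\frac12P(1+\e\iota_0)^{-3/2}$. The interval between $\pm\pi$ and $f^\pm$ contributes $O(\e^{13/8}P)$. So \eqref{e:t} gives \eqref{e:drift} for $k=0$. For $k\ge1$, \eqref{e:freq} gives
\[
\omega_k(I)=\omega_k^*\Big(1+\e\sum_{i=1}^4\Omega_{ki}\iota_i+O(\e^2)\Big).
\]
On each half of the arc the measure $t'\,df/P$ concentrates at $f^\pm$. Moreover, $\iota_4(f)-\iota_4^\pm$ and its derivative $\partial$ are $O(|f-f^\pm|)+o(1)$, and $\partial t'=O(\e t')$. So we may replace $\iota_4$ by $\iota_4^\pm$ when integrating $\omega_k(I)t'$. The other terms in $\varphi_k'$ contribute $O(1)$ in $C^1$, which is negligible by \eqref{e:large}. This proves \eqref{e:drift}.

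\emph{The precession.} Consider the eccentricity vector
\[
\mathbf e=Z_3^{-1}\big(G_3^2u-Z_3-iG_3w\big)e^{if}.
\]
From \eqref{e:f} and $G_3'=\e^2(d^*/\Gamma)\sin\sigma+O(\e^3)$ we get
\[
Z_3\mathbf e'=\e^2d^*e^{if}\big(2u\sin\sigma-i\Gamma^{-1}w\sin\sigma+2iu\cos\sigma\big)+O(\e^3).
\]
For $\psi=o(1)$, the imaginary part integrates to $\Im(\mathbf e^+-\mathbf e^-)=\e^2(d^*\Gamma^{-2}F_3+o(1))$. Along the arc $\mathbf e=e+O(\e^2)$, with $e\to1$. At the apocentres $\mathbf e^\pm=-|\mathbf e^\pm|e^{if^\pm}$. This gives \eqref{e:prec}.
\end{proof}

\subsection{Matching the arcs}\label{ss:match}

Fix an integer $m$ and put $T=mP$. Choose integers $k_0,\dots,k_m$ with
\[
|2\pi k_j-P\omega_4^*|\le\e^{-1/9}.
\]
For small $\e$ there are more than $\e^{-m/10}$ such choices. We look for $m$ arcs, labelled by a second index $j=1,\dots,m$, that satisfy
\begin{equation}\label{e:match}
\begin{gathered}
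\iota^+_{k,j}=\iota^-_{k,j+1}\quad(k\le4),\qquad\varphi^+_{k,j}=\varphi^-_{k,j+1}\quad(k\le3),\\
\varphi^+_{4,j}=\varphi^-_{4,j+1}+2\pi k_j,
\end{gathered}
\end{equation}
for $1\le j<m$, together with the end conditions
\begin{equation}\label{e:ends}
\begin{aligned}
\varphi^-_{k,1}&=0\quad(k\le3),&\varphi^-_{4,1}&=-\pi k_0,\\
\varphi^+_{0,m}&=T,\quad\varphi^+_{k,m}=\pi\lfloor\omega_k^*T/\pi\rfloor\quad(1\le k\le3),&\varphi^+_{4,m}&=\pi k_m.
\end{aligned}
\end{equation}
Near the apocentres $\partial\bar H/\partial u\asymp-\e^2$, so $(\iota,\varphi_1,\dots,\varphi_4)$ are coordinates on $\{w=0\}$ there. A solution of \eqref{e:match} and \eqref{e:ends} is therefore a chord of duration $T$.

We rescale the $10m$ unknowns. For $k\le3$ keep $\iota_{k,j}$ and put
\[
\varphi_{k,j}=P\omega_k^*\big(j-\tfrac12+\e\phi_{k,j}\big).
\]
In place of $(\iota_{4,j},\psi_j)$ use
\[
\eta_j^\pm=\iota_{4,j}-\beta(\pm F_1\sin\psi_j+F_2\cos\psi_j).
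\]
Since $F_1\neq0$, this is a diffeomorphism near $\psi_j=0$. Divide each equation for $\varphi_k$ by $\e P\omega_k^*$, and write
\[
\Delta^\pm_{k,j}=\tfrac12\big(\Omega(\iota_{0,j},\dots,\iota_{3,j},\eta_j^\pm)\big)_k.
\]
By Lemma~\ref{l:arc} and \eqref{e:large}, the equations converge in $C^1$ near the origin, uniformly in the choice of the $k_j$, to the homogeneous linear system
\begin{align*}
&\iota_{k,j}=\iota_{k,j+1},\qquad\eta^+_j=\eta^-_{j+1},\\
&\phi_{k,1}=\Delta^-_{k,1},\qquad\phi_{k,j+1}-\phi_{k,j}=\Delta^+_{k,j}+\Delta^-_{k,j+1},\qquad\phi_{k,m}=-\Delta^+_{k,m},\\
&\Delta^-_{4,1}=0,\qquad\Delta^+_{4,j}+\Delta^-_{4,j+1}=0,\qquad\Delta^+_{4,m}=0,
\end{align*}
where $k\le3$ and $1\le j<m$.

This system has only the zero solution. By the first line, $\iota_0,\dots,\iota_3$ do not depend on $j$, and the $\eta_j^\pm$ reduce to values $\eta_0,\dots,\eta_m$ at the $m+1$ apocentres. The second line gives $\sum_j(\Delta^-_{k,j}+\Delta^+_{k,j})=0$ for $k\le3$. The cases $k=0,1,2$ give $\iota_0=\iota_1=\iota_2=0$. The third line then says that $\eta_j=\iota_3/3$ for all $j$, and the case $k=3$ forces $\iota_3=0$. Finally, all $\phi_{k,j}$ vanish.

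By the inverse function theorem, for small $\e$ each choice of $(k_0,\dots,k_m)$ gives a chord of $\bar X$. Its scaled unknowns are $o(1)$; in particular $\psi_j=o(1)$. The inverse Jacobian of the scaled system is bounded independently of $\e$. Different choices give different chords, because the $k_j$ record the winding of $\sigma$ between the ends and the successive pericentres.

We also need the linearised system in which the five initial conditions in \eqref{e:ends} are replaced by conditions on $\iota^-_{0,1},\dots,\iota^-_{4,1}$. Its limit again has trivial kernel. Indeed, $\iota_0,\dots,\iota_3$ and $\eta_0$ vanish, the remaining equations of the third line give $\eta_j=0$, and the $\phi_{k,j}$ are determined from the right end. The same holds with the two ends interchanged.

\subsection{Regularity}

We call a quantity \emph{polynomial} if it is at most $C\e^{-c}$, where $C$ may depend on $m$ and $M$ but the exponent $c$ does not.

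\begin{lemma}\label{l:regular}
There is an absolute constant $c_0$ such that, for all $m$ and $M$, the chords of Section~\ref{ss:match} are $\e^{-c_0}$-regular for $\bar X$ when $\e$ is small.
\end{lemma}

\begin{proof}
By the proof of Lemma~\ref{l:arc}, the phase point and the time along an arc have polynomial derivatives with respect to $f$ and the ten parameters. At the pericentre and at the apocentres, $1/|\dot w|$ and $1/|\partial\bar H/\partial u|$ are polynomial. So variations of the parameters correspond to variations of the phase point at the pericentre time, by a linear map which is polynomial together with its inverse.

It follows that the linearised flow from the pericentre to any point of the arc is polynomial. The flow preserves the volume with density $u^{-2}$, so the inverse is polynomial too.

Let $\xi$ be a function on $[0,T]$, and put $\rho=\|\dot\xi-D\bar X\xi\|+|B_i\xi|$. On the $j$th arc, let $\xi_j$ be the solution of the variational equation that agrees with $\xi$ at the pericentre. By variation of constants, $|\xi-\xi_j|$ is at most a polynomial multiple of $\rho$. The solution $\xi_j$ is the derivative of the arc in some direction $\delta_j$ of its parameters. At an apocentre,
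\[
\xi_j=\delta p-\bar X\,\delta t,
\]
where $\delta p$ is the variation of the apocentre, tangent to $\{w=0\}$, and $\delta t$ is the variation of its time. Since $1/|\dot w|$ is polynomial, $\delta p$ and $\delta t$ are given by polynomially bounded linear functions of $\xi_j$. Therefore the $\delta_j$ satisfy the linearisation of \eqref{e:match} up to a polynomial multiple of $\rho$.

The same is true of the end conditions. If $B_i$ prescribes $\xi_y$ at an end, then $\xi_y$ determines $\delta t$ and the variations of $\varphi_1,\dots,\varphi_4$ there. If it prescribes $\xi_x$, note that $\iota$ is conserved to first order along the flow at a point of $\Fix$, and that its differential there involves only the $x$-components. Both facts hold because $\iota$ is $R$-invariant. So $\xi_x$ determines the variation of $\iota$.

In all three cases we obtain one of the linear systems shown to be invertible in Section~\ref{ss:match}. The scalings used there are fixed powers of $\e$. Hence the $\delta_j$, and with them $\|\xi\|$, are bounded by a polynomial multiple of $\rho$. The constant $C$ is absorbed by one more power of $\e^{-1}$. The other conditions for regularity are immediate, since $u\gtrsim\e^{3/4}$ along the chords.
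\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:three}]
We may assume $c_0\ge5$. Take $M=3c_0+10$. Apply Lemma~\ref{l:newton} to $X$, with a chord of $\bar X$ as $\tilde\gamma$, with $A=D\bar X(\tilde\gamma)$, $K=\e^{-c_0}$ and $\delta=O(\e^{M-1})$. It gives a chord of $X$ at distance $O(\e^{2c_0+9})$. The chords of $\bar X$ are more than $\frac14\e^{2c_0}$ apart, so the new chords are distinct. They are $\e^{-c_0-1}$-regular.

The function $\Theta$ is bounded in $C^2$ and differs from its counterpart for $\bar H$ by $O(\e^M)$. Also $T=mP=O(\e^{-33/8})$. Hence the rotations change by $o(\e^2)$, and \eqref{e:prec} gives
\[
\chi=2\pi m+m\e^2\big(d^*\Gamma^{-2}F_3+o(1)\big).
\]
As $F_3\ne0$, we have $|\sin2\chi|\ge\e^3$ for small $\e$.

Thus, with $K=\e^{-c_0-1}$, there are more than $\e^{-m/10}$ chords with all the required properties. Given $C$, choose $m>10C(c_0+1)$ and then $\e$ small enough.
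\end{proof}

\end{document}
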